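\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]

\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Op{\mathcal{O}_{p}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Fa{F_{\mathbf{a}}}
\def\Fb{F_{\mathbf{b}}}

\title[Divergence and Minimality]{Divergence and Minimality of the Resultant for Semi-stable Quadratic Self Maps of the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 14L24, 37P45}
\keywords{resultant, minimality, semi-stable reduction, divergence, quadratic map}

\begin{document}

\begin{abstract}
Szpiro, Tepper and Williams showed that a quadratic self map of the projective line, written in coordinates in which its reduction is semi-stable, has minimal resultant. We give a proof of a few lines (Theorem \ref{main}). It evaluates the two quadratic forms and their divergence at one column of the conjugating matrix. The only ingredients are the chain rule, the product formula for the resultant, and the definition of semi-stability. Number fields and function fields of any characteristic are treated at once.
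\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Semi-stable reduction and minimality}
An integral Weierstrass equation whose reduction has at worst a node is minimal. In 2010 Szpiro, Tepper and Williams found a counterpart of this fact for quadratic dynamical systems, with the resultant in place of the discriminant. (The terminology is recalled in Sections \ref{setup} and \ref{background}.)

\begin{thm}[\cite{STW1}]\label{stw}
Let $\Phi$ be a presentation of a morphism $\varphi:\PP^1_K\to\PP^1_K$ of degree $2$.
\begin{quote}
{\bf (1)} If $\Phi$ has semi-stable reduction at $p$, then $\Phi$ is minimal at $p$.\\
{\bf (2)} Suppose that $\Phi$ has semi-stable reduction everywhere and has a model in the normal form $(X^2+\lambda_1XY,\ \lambda_2XY+Y^2)$. Then this is a $P$-minimal global model, where $P$ is the set of common poles of $\lambda_1$ and $\lambda_2$.
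\end{quote}
\end{thm}

These are the two main theorems of \cite{STW1}, where (1) is proved for function fields and (2) serves for number fields. The proofs there use explicit formulas for the symmetric functions of the fixed point multipliers. Part (1) also uses Silverman's normal form for degenerate semi-stable quadratic maps \cite{SilvermanSpace}.

Part (1) is now known in every degree and dimension, and there are two methods of proof. The first, due to the same authors \cite[Theorem 3.3]{STW2}, compares the resultant with an invariant defined over $\Z$ that does not vanish on the reduction. The comparison is short, but the existence of that invariant rests on Seshadri's geometric invariant theory over $\Z$ \cite{Seshadri}. For the relation between semi-stable reduction and minimality under general group actions, see Burnol \cite{Burnol} and Maculan \cite{Maculan}.

The second method follows the resultant along paths in the Berkovich line, as in Rumely \cite[Theorem B]{Rumely}, or along apartments of a building, as in Gotou and Okuyama \cite[Theorem 1]{GO}. Both papers prove a converse as well. With the geometry removed, this method gives the shortest self-contained proof of (1) that we know from earlier work. One factors the conjugating matrix as $UDV$, with $D$ diagonal and $U,V$ invertible over the local ring. One checks that $U$ and $V$ are harmless, computes the effect of $D$ on each coefficient, and compares the resulting valuations with the Hilbert--Mumford criterion. In even degree the diagonal step is already in \cite[\S4.1]{STW1}. Weights are used in the same way to minimize hypersurfaces \cite{Kollar,ES}.

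Our purpose is to show that Theorem \ref{stw} needs neither an auxiliary invariant nor a factorization. Semi-stability prevents the two reduced forms and their divergence from vanishing together. The values of these three forms at a column of the conjugating matrix are integral combinations of the coefficients of the conjugate. So those coefficients cannot all vanish at $p$, and nothing can be canceled to lower the resultant. This is the proof of Theorem \ref{main}. It treats every matrix directly, and no coefficient of the conjugate has to be computed.

The divergence is a classical covariant, which West \cite{West} applied to moduli of rational maps. Our Lemma \ref{nozero} is the easy half of Silverman's numerical criterion \cite[Proposition 2.2]{SilvermanSpace} in degree $2$, restated by means of the divergence and proved below. To our knowledge, the new step is the evaluation at a column.

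We also recover two known complements:
\begin{itemize}
\item The same lines show that a semi-stable quadratic presentation is the only one minimal at $p$, up to changes of coordinates invertible at $p$ (Theorem \ref{main}). This, and the inequality that gives it, also follow from \cite[Theorems B and 1.1]{Rumely}.
\item A variant of the argument proves (1) on $\PP^1$ in every degree (Proposition \ref{higher}). It is not used for Theorem \ref{stw}.
\end{itemize}

\subsection{Setup and Notation}\label{setup}
As in \cite{STW1}, let $C$ be an integral, regular, noetherian scheme of dimension one, with function field $K$. The main examples are the spectrum of the ring of integers of a number field and a nonsingular curve. A closed point $p\in C$ has a local ring $\Op$, a valuation $v_p$ and a residue field $\kappa(p)$. All characteristics are allowed. Vectors are regarded as columns, and ``unit'' means unit of $\Op$.

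\section{Background}\label{background}

\subsection{Presentations and the group action}
Let $k$ be a field and $d\geq 2$. We view a pair $F=(\Fa,\Fb)$ of forms
$$\Fa=\sum_{i=0}^d a_iX^{d-i}Y^i,\qquad \Fb=\sum_{j=0}^d b_jX^{d-j}Y^j$$
over $k$ as a polynomial self map of the affine plane. Its \textbf{resultant} $\rho(F)$ is the determinant of the Sylvester matrix, a form of degree $2d$ in the coefficients. If $\Fa=\prod_i(\alpha_iX+\beta_iY)$ and $\Fb=\prod_j(\gamma_jX+\delta_jY)$ over $\bar k$, the classical product formula \cite[Ch.~IV, \S8]{Lang} reads
\begin{equation}\label{product}
\rho(F)=\prod_{i,j=1}^d\det\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_j&\delta_j\end{pmatrix}.
\end{equation}
When $\rho(F)\neq0$, the pair defines a morphism $\varphi$ of $\PP^1_k$ of degree $d$. The point $\Phi=[F]\in\PP^{2d+1}(k)$ is then a \textbf{presentation} of $\varphi$, and $F$ is a \textbf{model} of $\Phi$.

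A matrix $\Gamma\in\GL_2(k)$ acts by
$$F^\Gamma=\Gamma^{-1}\circ F\circ\Gamma,\qquad \Phi^\Gamma=[F^\Gamma].$$
Rescaling $\Gamma$ does not change $\Phi^\Gamma$. Neither does replacing $\Gamma^{-1}$ by the adjugate, which is the convention of \cite{STW1}.

\begin{definition}
The point $[F]$ is \textbf{semi-stable} if $I(F)\neq0$ for some homogeneous polynomial $I$ of positive degree in the coefficients that is defined over $\bar k$ and invariant under $\SL_2(\bar k)$.
\end{definition}

\subsection{Reduction and the Minimal Resultant}
Now take $k=K$. Write $n_p(F)$ for the least valuation at $p$ of a coefficient of $F$. A model with $n_p(F)=0$ is a \textbf{$p$-model}, and its image in $\PP^{2d+1}(\kappa(p))$ is the \textbf{reduction} of $\Phi$ at $p$. The valuation of the resultant of a $p$-model can be computed from any model $F$ as
$$N_{\Phi,p}=v_p(\rho(F))-2d\,n_p(F).$$

\begin{definition}
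The \textbf{minimal resultant} $R_\varphi$ is the divisor on $C$ with coefficients
$$(R_\varphi)_p=\min_{\Gamma\in\GL_2(K)}N_{\Phi^\Gamma,p}.$$
The presentation $\Phi$ is \textbf{minimal at $p$} if $N_{\Phi,p}=(R_\varphi)_p$. For a finite set $P$ of closed points, $F$ is a \textbf{$P$-minimal global model} if, at each $p\notin P$, its coefficients lie in $\Op$ and $v_p(\rho(F))=(R_\varphi)_p$.
\end{definition}

Call $\Gamma\in\GL_2(K)$ \textbf{normalized} at $p$ if its entries lie in $\Op$ and one of them is a unit. In that case $v_p(\det\Gamma)\geq0$. Dividing by an entry of least valuation normalizes any $\Gamma$, so the minimum above may be taken over normalized matrices.

\section{The Divergence}

\subsection{Conjugation}
The \textbf{divergence} of $F$ is the trace of its Jacobian matrix $J_F$:
$$\tau_F=\frac{\partial \Fa}{\partial X}+\frac{\partial \Fb}{\partial Y}.$$
For $d=2$ it is the linear form $(2a_0+b_1)X+(a_1+2b_2)Y$. The following rules are standard.

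\begin{prop}\label{rules}
Over any field $k$, for $\Gamma\in\GL_2(k)$ and $x\in k^2$, we have
\begin{quote}
{\bf (1)} $F(\Gamma x)=\Gamma F^\Gamma(x)$ and $\tau_F(\Gamma x)=\tau_{F^\Gamma}(x)$,\\
{\bf (2)} $\rho(F^\Gamma)=(\det\Gamma)^{d^2-d}\rho(F)$.
\end{quote}
\end{prop}

\begin{proof}
The first identity is the definition of $F^\Gamma$. For the second, take traces in the chain rule $J_{F^\Gamma}(x)=\Gamma^{-1}J_F(\Gamma x)\Gamma$.

Precomposing with $\Gamma$ multiplies each of the $d^2$ factors in (\ref{product}) by $\det\Gamma$. Postcomposing with $\Gamma^{-1}$ multiplies the Sylvester matrix by $\Gamma^{-1}\otimes \mathrm{Id}_d$, whose determinant is $(\det\Gamma)^{-d}$. This gives (2).
\end{proof}

\subsection{Semi-stability}

\begin{lemma}\label{nozero}
Let $d=2$, and let $[F]$ be semi-stable over a field $k$. Then $\Fa$, $\Fb$ and $\tau_F$ have no common zero in $k^2\setminus\{0\}$.
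\end{lemma}

\begin{proof}
Suppose that $u$ is such a zero. Conjugating by a matrix of $\SL_2(k)$ with first column $u$, we may assume $u=(1,0)$, by Proposition \ref{rules} (1). Then $a_0=b_0=2a_0+b_1=0$, so $F=(a_1XY+a_2Y^2,\ b_2Y^2)$. The conjugate of $F$ by $\mathrm{diag}(t^{-1},t)$ is
$$F_t=(ta_1XY+t^3a_2Y^2,\ tb_2Y^2).$$
Let $I$ be a homogeneous invariant of positive degree. The polynomial $I(F_t)$ takes the value $I(F)$ at every $t\in\bar k^\times$, hence also at $t=0$. Thus $I(F)=I(0)=0$ for every such $I$, contrary to semi-stability.
\end{proof}

\section{Minimality}

\subsection{Quadratic Maps}
We can now prove part (1) of Theorem \ref{stw}, for every $C$.

\begin{thm}\label{main}
Let $\Phi$ be a presentation of a morphism of degree $2$ over $K$, with semi-stable reduction at $p$. For every $\Gamma\in\GL_2(K)$ normalized at $p$,
$$N_{\Phi^\Gamma,p}\ \geq\ N_{\Phi,p}+2v_p(\det\Gamma).$$
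In particular $\Phi$ is minimal at $p$, and $\Phi^\Gamma$ is minimal at $p$ only if $\Gamma\in\GL_2(\Op)$.
\end{thm}

\begin{proof}
Let $F$ be a $p$-model of $\Phi$. Choose a column $u=\Gamma e$ of $\Gamma$ that contains a unit, where $e$ is $(1,0)$ or $(0,1)$. By Lemma \ref{nozero}, applied over $\kappa(p)$, one of $\Fa(u)$, $\Fb(u)$, $\tau_F(u)$ is a unit. By Proposition \ref{rules} (1),
$$F(u)=\Gamma F^\Gamma(e),\qquad \tau_F(u)=\tau_{F^\Gamma}(e),$$
so each of these three numbers is an $\Op$-linear combination of the coefficients of $F^\Gamma$. Hence $n_p(F^\Gamma)\leq0$, and Proposition \ref{rules} (2) gives
\[N_{\Phi^\Gamma,p}\ \geq\ v_p(\rho(F^\Gamma))\ =\ N_{\Phi,p}+2v_p(\det\Gamma).\qedhere\]
\end{proof}

The constant $2$ is best possible. For $F=(X^2,Y^2)$ and $\Gamma=\mathrm{diag}(1,c)$ with $0\neq c\in\Op$, the conjugate $(X^2,cY^2)$ is a $p$-model with resultant $c^2$.

\subsection{Normal Forms}
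Part (2) of Theorem \ref{stw} follows at once.

\begin{cor}\label{normal}
Let $F=(X^2+\lambda_1XY,\ \lambda_2XY+Y^2)$ define a morphism of degree $2$ over $K$, and suppose that $[F]$ has semi-stable reduction everywhere. Let $P$ be the set of common poles of $\lambda_1$ and $\lambda_2$. Then $F$ is a $P$-minimal global model.
\end{cor}

\begin{proof}
If exactly one of $\lambda_1,\lambda_2$ had a pole at $p$, the reduction would be given by $(XY,0)$ or by $(0,XY)$. The first pair vanishes together with its divergence at $(1,0)$, and the second at $(0,1)$. Lemma \ref{nozero} excludes both. So at each $p\notin P$ both $\lambda_i$ lie in $\Op$, and $F$ is a $p$-model. Theorem \ref{main} now gives $v_p(\rho(F))=(R_\varphi)_p$.
\end{proof}

This completes the proof of Theorem \ref{stw}.

\subsection{Higher Degree}
For $d>2$, the values at a column no longer suffice, and we expand $F$ around that column instead. The result below is due to Szpiro, Tepper and Williams \cite{STW2}. The proof is close to the weight computation described in the introduction, and we claim a simplification only in degree $2$.

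\begin{prop}\label{higher}
A presentation $\Phi$ of a morphism of $\PP^1_K$ of degree $d\geq2$ is minimal at every $p$ where its reduction is semi-stable.
\end{prop}

\begin{proof}
Take $F$, $\Gamma$ and $u=\Gamma e$ as in the proof of Theorem \ref{main}. Put $\delta=\det\Gamma$, $m=v_p(\delta)\geq0$ and $n=n_p(F^\Gamma)$. Choose $U\in\SL_2(\Op)$ with first column $u$, and let $a_i,b_j\in\Op$ now denote the coefficients of $F^U$.

The matrix $B=\Gamma^{-1}U$ has columns $e$ and $\delta^{-1}w$, for some $w\in\Op^2$. Its determinant is $\delta^{-1}$, so $B^{-1}$ has its first row in $\Op^2$ and its second row in $\delta\Op^2$. Comparing coefficients in
$$F^U(X,Y)=B^{-1}F^\Gamma(Xe+\delta^{-1}Yw),$$
we find
$$v_p(a_i)\geq n-im,\qquad v_p(b_j)\geq n-(j-1)m.$$

Conjugation by $\mathrm{diag}(t^{-1},t)$ multiplies $a_i$ by $t^{2i-(d-1)}$ and $b_j$ by $t^{2(j-1)-(d-1)}$. The reduction of $F^U$ is $\SL_2(\kappa(p))$-conjugate to that of $F$, hence semi-stable. As in the proof of Lemma \ref{nozero}, its nonzero coefficients cannot all have positive exponents. So some $a_i$ with $2i\leq d-1$, or some $b_j$ with $2(j-1)\leq d-1$, is a unit. In either case $2n\leq(d-1)m$, and Proposition \ref{rules} (2) gives
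\[N_{\Phi^\Gamma,p}-N_{\Phi,p}=d\bigl((d-1)m-2n\bigr)\geq0.\qedhere\]
\end{proof}

\end{document}
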